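\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainRepeat}{Theorem~\ref{th:main}}
\newtheorem*{sampleRepeat}{Theorem~\ref{th:sample}}
\newtheorem*{simpleRepeat}{Theorem~\ref{th:simple}}
\newtheorem*{diamondRepeat}{Theorem~\ref{th:diamond}}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\HH}{\mathbb{H}}

\title{A Short Proof of Off-Diagonal Commonality\\ for Generalized Trees of Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pair $(H_1,H_2)$ of graphs is \emph{$(p,1-p)$-common} if a certain weighted count of red copies of $H_1$ and blue copies of $H_2$ in a large complete graph is asymptotically smallest when the edges are coloured red independently with probability $p$. Behague, Morrison and Noel proved that many pairs of graphs glued together from odd cycles and paths have this property. Their proof combines entropy with a long optimization argument and with a theorem of Kim and Lee proved by Schur convexity. We give a short, self-contained proof of their result in full generality. The optimization is replaced by one application of the AM--GM inequality, and the Kim--Lee inequality for odd cycles is obtained from one derivative and the Cauchy--Schwarz inequality.
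\end{abstract}

\section{Introduction}

Given graphs $H$ and $G$, let $\hom(H,G)$ be the number of \emph{homomorphisms} from $H$ to $G$, that is, of maps $V(H)\to V(G)$ sending edges to edges. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and set $t(H,G):=\hom(H,G)/v(G)^{v(H)}$. This density extends to \emph{kernels}, meaning bounded symmetric measurable functions $U:[0,1]^2\to\mathbb{R}$, by the formula
\[t(H,U):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\prod_{v\in V(H)}dx_v.\]
A kernel with values in $[0,1]$ is a \emph{graphon}. One may view a graphon $W$ and its complement $1-W$ as the two colour classes of a very large complete graph. A graph $H$ with at least one edge is \emph{common} if $t(H,W)+t(H,1-W)\geq 2^{1-e(H)}$ for all graphons $W$. This paper concerns two variants of this property, both due to Behague, Morrison and Noel~\cite{BMNpairs,BMN}. To state the first, define the \emph{excess} of $H$ in a kernel $U$ to be
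\[\Delta(H,U):=t(H,U)-t(K_2,U)^{e(H)}.\]

\begin{defn}
A graph $H$ with at least one edge is \emph{strongly common} if every graphon $W$ satisfies $\Delta(H,W)+\Delta(H,1-W)\geq0$.
\end{defn}

\begin{defn}
Let $H_1$ and $H_2$ be graphs with at least one edge each, and let $p_1,p_2\in(0,1)$ have sum $1$. The pair $(H_1,H_2)$ is \emph{$(p_1,p_2)$-common} if
\begin{equation}\label{eq:pair}
\sum_{i=1}^2\frac{t(H_i,W_i)}{e(H_i)p_i^{e(H_i)-1}}\geq\sum_{i=1}^2\frac{p_i}{e(H_i)}
\end{equation}
whenever $W_1$ and $W_2$ are graphons with $W_1+W_2=1$.
\end{defn}

For $H_1=H_2=H$ and $p_1=p_2=1/2$, this says precisely that $H$ is common. Our aim is to give a short proof of the main theorem of~\cite{BMN}. It deals with graphs $J(T,\psi)$ formed by gluing induced subgraphs of an odd cycle along a tree $T$, according to a \emph{template} $(T,\psi)$. The template is required to satisfy a linear condition, in which case it is called \emph{good}; see Definitions~\ref{defn:template} and~\ref{defn:good}.

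\begin{thm}[Behague, Morrison and Noel~{\cite[Theorem~6.1]{BMN}}]\label{th:main}
Fix an odd integer $m\geq3$. For $i\in\{1,2\}$, let $(T_i,\psi_i)$ be a good $C_m$-gluing template, and let $H_i$ be a graph with at least $m$ edges that arises from $J(T_i,\psi_i)$ by removing $\ell_i\geq0$ components isomorphic to $K_2$ and any number of isolated vertices. If $p_1,p_2\in(0,1)$ have sum $1$ and
\begin{equation}\label{eq:balance}
\frac{e(H_1)+\ell_1}{e(H_1)p_1^{m-1}}=\frac{e(H_2)+\ell_2}{e(H_2)p_2^{m-1}},
\end{equation}
then $(H_1,H_2)$ is $(p_1,p_2)$-common.
\end{thm}

The proof in~\cite{BMN} has three ingredients, and we prove a version of each from scratch.

The first is that odd cycles are strongly common. This was conjectured by Behague, Morrison and Noel, who settled the case of $C_5$. Kim and Lee~\cite{KimLee} proved it by expanding over even subgraphs and using the Schur convexity of complete homogeneous symmetric polynomials. We observe instead that $\Delta(C_m,W-s)$ is a non-increasing function of $s$, and compare $s=0$ with $s=1$.

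The second is a convexity lemma, whose proof in~\cite[Appendix~A]{BMN} minimizes a function of two variables along an implicitly defined curve. We replace it with a \emph{linear} lower bound on each summand of \eqref{eq:pair}, which follows from the AM--GM inequality and involves only one colour.

The third is an entropy inequality for good templates. Here we keep the method of~\cite{BMN}. We normalize the entropy from the start, which removes the need to prove a relation between the numbers of vertices and edges of $J(T,\psi)$.

Beyond the Cauchy--Schwarz and AM--GM inequalities, we use only three textbook properties of entropy and the fact that graphons are limits of graphs.

For completeness, we also derive the two applications of Theorem~\ref{th:main} given in~\cite{BMN}. Let $\Theta_{a,b,c}$ consist of two vertices joined by internally disjoint paths of lengths $a$, $b$ and $c$. Let $A_1$ be a $5$-cycle and a $4$-cycle sharing one vertex. Form $A_2$ from $\Theta_{2,2,3}\sqcup C_5$ by adding a path of length two from the middle vertex of one of the two short paths to a vertex of the $C_5$. Form $A_3$ by identifying a vertex of $C_5$ with an internal vertex of one of the two long paths of $\Theta_{2,3,3}$.

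\begin{thm}[\cite{BMN}]\label{th:sample}
Each of $A_1$, $A_2$ and $A_3$ is common.
\end{thm}

A \emph{simple $C_m$-tree} is a graph built from $C_m$ by repeatedly attaching a new copy of $C_m$ along a single vertex or a single edge.

\begin{thm}[\cite{BMN}]\label{th:simple}
Let $H_1$ and $H_2$ be simple $C_m$-trees, where $m\geq3$ is odd, and let $p_1,p_2\in(0,1)$ have sum $1$. The pair $(H_1,H_2)$ is $(p_1,p_2)$-common exactly when
\begin{equation}\label{eq:simple}
\frac{e(H_1)-v(H_1)+1}{e(H_1)p_1^{m-1}}=\frac{e(H_2)-v(H_2)+1}{e(H_2)p_2^{m-1}}.
\end{equation}
\end{thm}

The remaining theorem of~\cite{BMN} shows that an uncommon graph, namely $K_3\sqcup K_2$, can belong to a common pair. It does not follow from Theorem~\ref{th:main}, but a linear bound shortens its proof as well. Let $D$ be $K_4$ minus an edge.

\begin{thm}[\cite{BMN}]\label{th:diamond}
If $p=(8-2\sqrt{10})/3$, then $(D,K_3\sqcup K_2)$ is $(p,1-p)$-common.
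\end{thm}

These results belong to a line of work that began with Goodman's theorem~\cite{Goodman} that $K_3$ is common. Sidorenko~\cite{Sid89} extended it to all odd cycles, while Thomason~\cite{Thomason} showed that $K_4$ is uncommon. Triangles glued only along vertices, or only along edges, were treated in~\cite{Sid96}. Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV} allowed both operations at once, using H\"older's inequality to combine the two colours; theirs is the closest predecessor of the argument in~\cite{BMN}. Recently, Im, Kim and Yang~\cite{IKY} used a spectral expansion to sharpen the Kim--Lee inequality for graphons of edge density at least $2/3$. We do not need their result.

Sections~\ref{sec:cycles}, \ref{sec:convexity} and~\ref{sec:gluing} each supply one of the three ingredients. We combine them in Section~\ref{sec:trees} to prove Theorem~\ref{th:main}, and then deduce Theorems~\ref{th:sample} and~\ref{th:simple}. Section~\ref{sec:diamond} contains the proof of Theorem~\ref{th:diamond}, and Section~\ref{sec:concl} closes with a question.

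\section{Odd Cycles Are Strongly Common}\label{sec:cycles}

Write $P_n$ for the path with $n$ vertices. We begin with a classical inequality for walks of even length (see, e.g.,~\cite{ErdosSimonovits}). It is important for us that the kernel may take negative values.

\begin{lem}\label{lem:path}
If $U$ is a kernel and $r\geq1$, then $\Delta(P_{2r+1},U)\geq0$.
\end{lem}

\begin{proof}
Regard $U$ as a self-adjoint operator on $L^2[0,1]$ and put $a_j:=\|U^j\mathbf{1}\|^2=t(P_{2j+1},U)$, so that $a_0=1$. By Cauchy--Schwarz,
\[a_1\geq\langle\mathbf{1},U\mathbf{1}\rangle^2=t(K_2,U)^2\quad\text{and}\quad a_j^2=\langle U^{j-1}\mathbf{1},U^{j+1}\mathbf{1}\rangle^2\leq a_{j-1}a_{j+1}\quad(j\geq1).\]
If $a_1>0$, then all $a_j$ are positive and the ratios $a_{j+1}/a_j$ are non-decreasing, so $a_r\geq a_1^r$. This bound is trivial if $a_1=0$. Hence $a_r\geq t(K_2,U)^{2r}$.
\end{proof}

\begin{thm}[Kim and Lee~\cite{KimLee}]\label{th:cycles}
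If $m\geq3$ is odd and $W$ is a kernel, then
\[\Delta(C_m,W)+\Delta(C_m,1-W)\geq0.\]
\end{thm}

\begin{proof}
Deleting any one of the $m$ edges of $C_m$ leaves $P_m$. So, by the product rule, the polynomial $s\mapsto t(C_m,W-s)$ has derivative $-m\cdot t(P_m,W-s)$. Also, $t(K_2,W-s)^m$ has derivative $-m\cdot t(K_2,W-s)^{m-1}$. By Lemma~\ref{lem:path},
\[\frac{d}{ds}\Delta(C_m,W-s)=-m\cdot\Delta(P_m,W-s)\leq0.\]
Therefore $\Delta(C_m,W)\geq\Delta(C_m,W-1)$, and the latter equals $-\Delta(C_m,1-W)$ because $m$ is odd.
\end{proof}

The idea of passing from an odd cycle to the paths obtained by deleting an edge, by differentiation or by an equivalent double count, goes back to Sidorenko~\cite{Sid89} and is also used in~\cite{BLS,KimLee}. The saving over~\cite{KimLee} comes from following the single kernel $W-s$ all the way from $W$ to $-(1-W)$. At each point of this segment, only Lemma~\ref{lem:path} is needed.

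\section{Convexity and Entropy}\label{sec:convexity}

The next lemma takes the place of the convexity lemma of~\cite{BMN}. Its last step, Bernoulli's inequality, was used in the same way in~\cite{BMNpairs} for graphs whose excess is always non-negative. We use the convention $0^0=1$.

\begin{lem}\label{lem:linear}
Let $F$ and $H$ be graphs with $m$ and $e$ edges, respectively, where $e\geq m\geq1$. Let $\ell\geq0$ and $k:=(e+\ell)/m$. If a graphon $W$ satisfies $t(H,W)t(K_2,W)^\ell\geq t(F,W)^k$, then, for every $p>0$,
\begin{equation}\label{eq:linear}
\frac{t(H,W)}{ep^{e-1}}\geq\frac{p}{e}+\bigl(t(K_2,W)-p\bigr)+\frac{k}{ep^{m-1}}\,\Delta(F,W).
\end{equation}
\end{lem}

\begin{proof}
Put $a:=t(H,W)/p^e$, $b:=t(K_2,W)/p$ and $c:=t(F,W)/p^m$. Since $e+\ell=km$, the hypothesis reads $ab^\ell\geq c^k$. Apply the AM--GM inequality to the numbers $a$, $b^m$ and $1$ with the weights $1$, $\ell/m$ and $e/m-1$. These weights are non-negative and sum to $k$, so
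\[a+\frac{\ell}{m}b^m+\frac{e}{m}-1\geq k\bigl(ab^\ell\bigr)^{1/k}\geq kc.\]
Substituting $\ell/m=k-e/m$ and using Bernoulli's inequality $b^m-1\geq m(b-1)$, we get
\[a\geq1+\frac{e}{m}(b^m-1)+k(c-b^m)\geq1+e(b-1)+k(c-b^m).\]
Multiplying by $p/e$ gives \eqref{eq:linear}.
\end{proof}

We also need the Shannon entropy $\HH$ of random variables with finitely many values. The following three facts can be found in~\cite[Chapter~2]{CoverThomas}. If $X$ takes at most $N$ values, then $\HH(X)\leq\log N$, with equality when $X$ is uniform on $N$ values. The \emph{chain rule} states that $\HH(X,Y)=\HH(Y)+\HH(X\mid Y)$. Finally,
\begin{equation}\label{eq:condition}
\HH(X\mid Y,Z)\leq\HH(X\mid Y),
\end{equation}
with equality when $X$ and $Z$ are conditionally independent given $Y$.

\section{Good Gluing Templates}\label{sec:gluing}

Throughout this section, $F$ is a graph with at least one edge. The next two definitions are those of~\cite[Section~5]{BMN}.

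\begin{defn}\label{defn:template}
An \emph{$F$-gluing template} $(T,\psi)$ consists of a tree $T$ and a subset $\psi(\cdot)$ of $V(F)$ for each vertex and each edge of $T$, such that $\psi(rs)\subseteq\psi(r)\cap\psi(s)$ for all $rs\in E(T)$. For $s\in V(T)$, let $F_s$ be a separate copy of the subgraph of $F$ induced by $\psi(s)$. The simple graph $J(T,\psi)$ is obtained from these copies by identifying, for all $rs\in E(T)$ and $v\in\psi(rs)$, the copies of $v$ in $F_r$ and $F_s$.
\end{defn}

Consider the real vector space with one basis vector for each orbit of $\Aut(F)$ on the non-empty subsets of $V(F)$. Let $\vec{e}_S$ be the basis vector of the orbit containing $S$, and let $\vec{e}_\emptyset:=0$. For a template $(T,\psi)$ and for pairwise disjoint sets $R_1,R_2,R_3\subseteq V(F)$, put
\begin{align*}
\vec{z}_{T,\psi}&:=\sum_{s\in V(T)}\vec{e}_{\psi(s)}-\sum_{rs\in E(T)}\vec{e}_{\psi(rs)},\\
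\vec{x}_{R_1,R_2,R_3}&:=\vec{e}_{R_1\cup R_2\cup R_3}-\vec{e}_{R_2\cup R_3}-\vec{e}_{R_1\cup R_2}+\vec{e}_{R_2}.
\end{align*}

\begin{defn}\label{defn:good}
Let $(T,\psi)$ be an $F$-gluing template and $k:=e(J(T,\psi))/e(F)$. The template is \emph{good} if $k>0$ and $k\vec{e}_{V(F)}-\vec{z}_{T,\psi}$ is a non-negative linear combination of vectors $\vec{x}_{R_1,R_2,R_3}$.
\end{defn}

The following lemma is from~\cite{BMN}. The random homomorphism in its proof is the standard one; see Kopparty and Rossman~\cite{KoppartyRossman} and also~\cite{CKLL,Lee}. We measure entropy relative to the uniform distribution, as Szegedy does in~\cite{Szegedy}.

\begin{lem}\label{lem:gluing}
Let $(T,\psi)$ be a good $F$-gluing template, $J:=J(T,\psi)$ and $k:=e(J)/e(F)$. Then $t(J,W)\geq t(F,W)^k$ for every graphon $W$.
\end{lem}

\begin{proof}
For every graphon $W$, there are graphs $G_1,G_2,\dots$ such that $t(H,G_j)\to t(H,W)$ for all graphs $H$~\cite{LovaszSzegedy}. So it is enough to prove the inequality for an $n$-vertex graph $G$, and we may assume that $t(F,G)>0$. Let $X$ be a uniformly random homomorphism from $F$ to $G$. For $S\subseteq V(F)$, let $X_S$ be its restriction to $S$, and set
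\[h(S):=\HH(X_S)-|S|\log n.\]
Then $h(\emptyset)=0$ and $h(V(F))=\log t(F,G)$. Automorphisms of $F$ preserve the distribution of $X$, so there is a linear functional $L$ with $L(\vec{e}_S)=h(S)$ for all $S$. By the chain rule and \eqref{eq:condition},
\[L(\vec{x}_{R_1,R_2,R_3})=\HH(X_{R_1}\mid X_{R_2},X_{R_3})-\HH(X_{R_1}\mid X_{R_2})\leq0.\]
As the template is good, it follows that $L(\vec{z}_{T,\psi})\geq k\log t(F,G)$.

It remains to show that $\log t(J,G)\geq L(\vec{z}_{T,\psi})$. Root $T$ and visit its vertices so that parents precede their children. We build a random map $Y:V(J)\to V(G)$ whose restriction to each $F_s$ is distributed as $X_{\psi(s)}$. On reaching a vertex $s$ with parent $r$, let $A:=\psi(s)$ and $B:=\psi(rs)$; at the root, take $B:=\emptyset$. Since $T$ is a tree, the vertices of $F_s$ that already have images are exactly the copies of the elements of $B$. They lie in $F_r$, so the tuple $y$ of their images is distributed as $X_B$. Using fresh randomness, map the other vertices of $F_s$ according to the distribution of $X_{A\setminus B}$ given $X_B=y$. The restriction of $Y$ to $F_s$ is then distributed as $X_A$.

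This step maps $|A|-|B|$ new vertices. By the chain rule and conditional independence, it adds $\HH(X_A)-\HH(X_B)$ to the entropy. Summing over all steps gives
\[\HH(Y)-v(J)\log n=L(\vec{z}_{T,\psi}).\]
Every edge of $J$ lies in some $F_s$, so $Y$ is always a homomorphism. Thus $\HH(Y)\leq\log\hom(J,G)$, and the left side is at most $\log t(J,G)$.
\end{proof}

\section{Common Pairs from Odd Cycles}\label{sec:trees}

We can now prove the main theorem, whose statement we recall.

\begin{mainRepeat}
Fix an odd integer $m\geq3$. For $i\in\{1,2\}$, let $(T_i,\psi_i)$ be a good $C_m$-gluing template, and let $H_i$ be a graph with at least $m$ edges that arises from $J(T_i,\psi_i)$ by removing $\ell_i\geq0$ components isomorphic to $K_2$ and any number of isolated vertices. If $p_1,p_2\in(0,1)$ have sum $1$ and satisfy \eqref{eq:balance}, then $(H_1,H_2)$ is $(p_1,p_2)$-common.
\end{mainRepeat}

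\begin{proof}
Let $W_1$ and $W_2$ be graphons with $W_1+W_2=1$, and let $k_i:=(e(H_i)+\ell_i)/m$. By Lemma~\ref{lem:gluing},
\[t(H_i,W_i)t(K_2,W_i)^{\ell_i}=t(J(T_i,\psi_i),W_i)\geq t(C_m,W_i)^{k_i}.\]
By \eqref{eq:balance}, the positive number $\lambda:=k_i/(e(H_i)p_i^{m-1})$ does not depend on $i$. Applying Lemma~\ref{lem:linear} to each colour and adding, we obtain
\[\sum_{i=1}^2\frac{t(H_i,W_i)}{e(H_i)p_i^{e(H_i)-1}}\geq\sum_{i=1}^2\frac{p_i}{e(H_i)}+\sum_{i=1}^2\bigl(t(K_2,W_i)-p_i\bigr)+\lambda\sum_{i=1}^2\Delta(C_m,W_i).\]
The second sum on the right is zero, and the third is non-negative by Theorem~\ref{th:cycles}.
\end{proof}

The rest of this section is devoted to the two applications. The templates that we use for them come from~\cite{BMN}.

\begin{sampleRepeat}
Each of $A_1$, $A_2$ and $A_3$ is common.
\end{sampleRepeat}

\begin{proof}
Label $C_5$ cyclically by $V=\{1,\dots,5\}$ and write subsets of $V$ as strings. In each template below, $T$ is a path. We list the values of $\psi$ in order along it, with the values on edges in brackets.
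\[\begin{array}{l|l|c|l}
\psi & J(T,\psi) & k & k\vec{e}_V-\vec{z}_{T,\psi}\\\hline
V\,[1]\,123\,[13]\,123\,[\emptyset]\,12 & A_1\sqcup K_2 & 2 & \vec{x}_{2,13,45}+\vec{x}_{34,5,1}\\
V\,[2345]\,V\,[1]\,123\,[3]\,V\,[\emptyset]\,12\,[\emptyset]\,1 & A_2\sqcup K_2\sqcup K_1 & 3 & \vec{x}_{12,3,4}\\
V\,[5]\,V\,[234]\,V\,[\emptyset]\,12\,[\emptyset]\,12 & A_3\sqcup K_2\sqcup K_2 & 3 & \vec{x}_{1,2,3}
\end{array}\]
The last column holds because $\vec{e}_S$ is unchanged when $S$ is rotated. So all three templates are good, and Theorem~\ref{th:main} applies with $H_1=H_2=A_j$ and $p_1=p_2=1/2$.
\end{proof}

\begin{simpleRepeat}
Let $H_1$ and $H_2$ be simple $C_m$-trees, where $m\geq3$ is odd, and let $p_1,p_2\in(0,1)$ have sum $1$. The pair $(H_1,H_2)$ is $(p_1,p_2)$-common exactly when \eqref{eq:simple} holds.
\end{simpleRepeat}

\begin{proof}
Let $H$ be a simple $C_m$-tree built from $k$ cycles, $\ell$ of which are attached along an edge. Then $e(H)=km-\ell$ and $v(H)=km-\ell-(k-1)$, so $k=e(H)-v(H)+1$.

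Each new cycle can be labelled by $V(C_m)$ so as to agree with an earlier cycle on the shared vertex or edge. Hence $H=J(T,\psi)$ for a template in which $T$ has $k$ vertices, all with value $V(C_m)$, and each $\psi(rs)$ is a vertex or an edge of $C_m$. For each $rs\in E(T)$, add to $T$ a new leaf with value $\psi(rs)$, joined by an edge with value $\emptyset$. This adds $\ell$ copies of $K_2$ and some isolated vertices to $H$. The new graph has $km$ edges and the new template has $\vec{z}=k\vec{e}_{V(C_m)}$, so it is good. Applying this to $H_1$ and $H_2$, we see that \eqref{eq:simple} implies \eqref{eq:balance}, and Theorem~\ref{th:main} shows that \eqref{eq:simple} is sufficient.

Necessity is a special case of a theorem in~\cite{BMNpairs}; we include the perturbation argument. Choose a measurable $f:[0,1]\to\{-1,1\}$ with integral $0$ and let $U(x,y):=f(x)f(y)$. When $t(H,p+\varepsilon U)$ is expanded, a set $E\subseteq E(H)$ contributes $p^{e(H)-|E|}\varepsilon^{|E|}$ if all degrees in $E$ are even, and $0$ otherwise. Every non-empty contributing set contains a cycle. The only cycles of length at most $m$ in $H$ are the $k$ used to build it. Indeed, when a copy of $C_m$ is attached, any other new cycle consists of $m-1$ new edges and at least two old ones. Thus
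\[t(H,p+\varepsilon U)=p^{e(H)}+kp^{e(H)-m}\varepsilon^m+O(\varepsilon^{m+1}).\]
For small $|\varepsilon|$, take $W_1=p_1+\varepsilon U$ and $W_2=p_2-\varepsilon U$. Since $m$ is odd, the left side of \eqref{eq:pair} minus the right side is $\gamma\varepsilon^m+O(\varepsilon^{m+1})$, where $\gamma$ is the left side of \eqref{eq:simple} minus the right side. If $\gamma\neq0$, then this is negative for a small $\varepsilon$ of the appropriate sign.
\end{proof}

\section{A Pair Containing an Uncommon Graph}\label{sec:diamond}

We use the same three inequalities as~\cite{BMN}, but AM--GM again removes the need for a two-variable optimization.

\begin{diamondRepeat}
If $p=(8-2\sqrt{10})/3$, then $(D,K_3\sqcup K_2)$ is $(p,1-p)$-common.
\end{diamondRepeat}

\begin{proof}
Let $q:=1-p$. Then $p<3/5$ and $5p^2=8q^2$; the latter is equivalent to $3q^2+10q-5=0$. Given a graphon $W$, let $x:=t(K_2,W)$ and $y:=1-x$. We must show that
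\[M:=\frac{t(D,W)}{5p^4}+\frac{y\cdot t(K_3,1-W)}{4q^3}\geq\frac{p}{5}+\frac{q}{4}.\]
Cauchy--Schwarz gives $x\cdot t(D,W)\geq t(K_3,W)^2$.

Suppose first that $x>2q$, so that $x>3/4$. Integrating $abc\geq a(b+c-1)$, with $a,b,c$ the values of $W$ on the edges of a triangle, gives Goodman's bound $t(K_3,W)\geq2t(P_3,W)-x\geq x(2x-1)$. Hence $t(D,W)\geq x(2x-1)^2>3/16$. As $5p^4<3/4$, we get $M>1/4>p/5+q/4$.

Now suppose that $x\leq2q$. By AM--GM, $t(D,W)+p^4(y/q)^2x\geq2p^2(y/q)\,t(K_3,W)$. We divide this by $5p^4$, use $2/(5p^2)=1/(4q^2)$, and apply Theorem~\ref{th:cycles} with $m=3$ to get
\[M\geq\frac{y\bigl(t(K_3,W)+t(K_3,1-W)\bigr)}{4q^3}-\frac{xy^2}{5q^2}\geq\frac{y(1-3xy)}{4q^3}-\frac{xy^2}{5q^2},\]
since $x^3+y^3=1-3xy$. Therefore
\begin{align*}
20q^3\left(M-\frac{p}{5}-\frac{q}{4}\right)&\geq5y-(15+4q)y^2(1-y)-q^3(4+q)\\
&=(15+4q)(y-q)^2(2q-x)+(3q^2+10q-5)\bigl((4q-1)y-3q^2\bigr).
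\end{align*}
In the last line, the first term is non-negative and the second is zero.
\end{proof}

\section{Conclusion}\label{sec:concl}

Lemmas~\ref{lem:linear} and~\ref{lem:gluing} hold for an arbitrary graph $F$ with at least one edge, and neither requires $k$ to be an integer. So the proof of Theorem~\ref{th:main} works with any strongly common graph $F$ in place of $C_m$ and with $e(F)$ in place of $m$. In particular, adding two instances of \eqref{eq:linear} recovers the general convexity lemma~\cite[Lemma~3.1]{BMN}.

Condition \eqref{eq:balance} is what makes the two excess terms appear with the same coefficient. For simple $C_m$-trees it is also necessary, but the perturbation which shows this is no longer decisive when a shorter even cycle is present. The graph $A_1$ is a natural test case.

\begin{ques}
Is $(A_1,A_1)$ $(p,1-p)$-common for some $p\neq1/2$?
\end{ques}

\end{document}
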